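# Integrable motions of surfaces in $\mathbf R^N$, spin systems and Chern–Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martina, Myrzakul, Myrzakulov and Soliani read the Chern–Simons equations as the structure equations of a moving surface in $\mathbf R^3$, and let its unit tangent obey an integrable spin equation. We construct a hierarchy of motions of the position vector itself, for surfaces of any codimension in orthogonal coordinates, and solve its initial value problem. One nonlinear transform, defined on all rapidly decaying spin fields, linearizes every flow. Small solutions are global. Generic solutions of any size are smooth for all time when the ambient dimension is at least four, whereas stable finite-time singularities occur in $\mathbf R^3$. The M-XX spin system belongs to the hierarchy and moves Lagrangian surfaces in $\mathbf C^2$.

## 1. Introduction

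The Gauss–Weingarten frame of a moving surface defines a flat connection in $2+1$ dimensions, that is, a classical Chern–Simons (CS) field. Building on the gauge fixing of [2], the authors of [1] used this fact to associate surface deformations with the Ishimori model [3] and its extension M-XX. They identified the spin with the unit tangent to a coordinate line. This prescribes the motion of the frame, but it leaves the velocity of the position vector undetermined, and no initial value problem is solved.

Several other constructions are known. Konopelchenko [4] and Taimanov [5] deform conformal immersions in $\mathbf R^3$ and $\mathbf R^4$ through the Weierstrass representation, which extends to special surfaces in higher dimensions [6]. Burstall, Pedit and Pinkall [7] define a third order conformal flow in any codimension, but give no scheme for all the higher flows and do not linearize it. Closest to our setting are Ferapontov's evolutions of surfaces with flat normal bundle [8] and the surface flows in $\mathbf R^3$ of Anco and Myrzakulov [9], which do not stretch one family of lines.

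Here we keep the identification of the spin with a unit tangent, and use the equations for the position vector as the Lax pair. No condition is imposed on the codimension or the normal curvature. We prove the following.

* Rapidly decaying spin fields, of any size and topological charge, correspond homeomorphically to an open set of Schwartz functions (Theorem 1).
* This correspondence linearizes an infinite hierarchy of motions. It gives existence, uniqueness, the exact lifespan and a formula for the surface (Theorem 2).
* Solutions are global under an explicit scale-invariant smallness condition (Theorem 3). Generic solutions are smooth for all time if $N\ge4$ (Theorem 4), and this fails for $N=3$ (Theorem 5).

To our knowledge these results are new. The method has three sources. Scattering theory for hyperbolic Dirac systems is due to Nizhnik [10]. The relation between our two scattering kernels is a differential reduction of the kind introduced by Zakharov for orthogonal coordinates [11]. In finite rank our formula is a vectorial Ribaucour transformation [12]. Inverse scattering for the Ishimori model itself is also known [13].

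Sections 2–4 set up the geometry, and Section 5 lists the first flows. The transform is constructed in Section 6 and applied in Section 7. Sections 8 and 9 treat global and singular solutions.

## 2. Chern–Simons equations and the linear problem

Write $\mathbf R^N=\mathbf R^k\oplus\mathbf R^l$ with $k,l\geq1$. Let $P_0$ be the projector on $\mathbf R^k$, and let $\mathcal S$ denote Schwartz spaces. A *spin field* is a smooth field $P(x,y)$ of orthogonal projectors of rank $k$. We denote by $\mathcal P$ the set of spin fields with $P-P_0\in\mathcal S$, with the Schwartz topology. The linear problem is

$$(1-P)r_x=0,\qquad Pr_y=0,\qquad r(x,y)\in\mathbf R^N. \tag{1}$$

Define an $N\times k$ matrix $e$ and an $N\times l$ matrix $n$ by parallel transport:

$$e_y=[P_y,P]e,\quad e(x,-\infty)=\binom10,\qquad n_x=[P_x,P]n,\quad n(-\infty,y)=\binom01. \tag{2}$$

Then $R=(e,n)$ is orthogonal, has bounded derivatives of all orders, and satisfies $P=RP_0R^T$. Moreover $e_y=np$ and $n_x=eq$, where

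$$p=n^TP_ye,\qquad q=-e^TP_xn$$

are Schwartz functions. Solutions of (1) are given by

$$r_x=ea,\quad r_y=nb,\qquad a_y=qb,\quad b_x=pa. \tag{3}$$

If $P$ and $r$ also depend on $t$, the forms $J=R^{-1}dR$ and $\theta=R^{-1}dr$ satisfy

$$dJ+J\wedge J=0,\qquad d\theta+J\wedge\theta=0. \tag{4}$$

The first equation is the CS equation for $SO(N)$. For $N=3$ the pair is the CS equation for the Euclidean group [14]. Conditions (2) fix the $SO(k)\times SO(l)$ gauge, and the Dirac system in (3) is the spatial part of the second equation.

We work on the closed square $\bar Q=[-\infty,\infty]^2$.

**Lemma 1.** *Let $(x_0,y_0)\in\bar Q$, and let $A(x),B(y)$ be bounded and piecewise continuous. The equations*

$$a=A(x)+\int_{y_0}^y qb\,dy',\qquad b=B(y)+\int_{x_0}^x pa\,dx' \tag{5}$$

*have a unique bounded solution, on the plane and on each rectangle with a corner at $(x_0,y_0)$. If $A,B$ are integrable, then $r$ extends continuously to $\bar Q$. Its $\mathbf R^l$ component is constant on each horizontal edge, and its $\mathbf R^k$ component is constant on each vertical edge.*

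*Proof.* We have $|p|,|q|\le C\omega(x)\omega(y)$ with $\omega(s)=(1+s^2)^{-1}$. The $2j$-th power of the integral operator therefore has norm at most $(C\pi)^{2j}/(j!)^2$ on bounded functions. This gives existence, uniqueness and the bounds $|a-A|\le C'\omega(x)$, $|b-B|\le C'\omega(y)$. The last assertions follow from these bounds and from $P=P_0$ on the edges. ∎

We call $(x_0,y_0)$ the base of (5), and call $a(x,-\infty)$, $b(-\infty,y)$ the *incoming data*. With a finite base and smooth data, (5) is the classical Goursat problem. It shows that the values of $\partial_x^ja$ and $\partial_y^jb$ at one point can be prescribed independently.

## 3. Surfaces in $\mathbf R^N$

For $k=1$ we have $P=SS^T$, where $S=e$ is a unit vector. System (1) says that $r_x=aS$ and $r_x\cdot r_y=0$. Thus $r$ is a surface in orthogonal coordinates with unit tangent $S$. It is immersed where $a\neq0$ and $b\neq0$.

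Every asymptotically planar surface arises in this way. Let $\hat r(\xi,y)$ be an immersion with $\hat r-(\xi,y,0,\dots,0)\in\mathcal S$. The function $h=\hat r_\xi\cdot\hat r_y/|\hat r_\xi|^2$ is Schwartz. Solve

$$\xi_y=-h(\xi,y),\qquad \xi(x,-\infty)=x.$$

Then $\xi-x$ is bounded with all its derivatives, and $\xi_x=\exp(-\int_{-\infty}^yh_\xi)$ is bounded away from zero. The map $r(x,y)=\hat r(\xi(x,y),y)$ solves (1) with $S=\hat r_\xi/|\hat r_\xi|$, and $P\in\mathcal P$. Both $a$ and $|b|$ are bounded away from zero. The incoming data are $1$ and $\iota=(1,0,\dots,0)\in\mathbf R^l$.

Any smooth surface is locally a graph, so each sufficiently small piece of it belongs to such a surface.

## 4. Motions of surfaces: the general scheme

A *symbol* is a formally skew-adjoint operator $\Lambda=\mathrm{diag}(\alpha,\beta)$, where

$$\alpha=\sum_{j=1}^m\alpha_j\partial_x^j,\qquad\beta=\sum_{j=1}^m\beta_j\partial_y^j$$

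have constant real coefficients of sizes $k\times k$ and $l\times l$. A *velocity operator* has the form

$$\mathcal Vr=\sum_{j\ge0}\left(U_j\,\partial_x^ja+V_j\,\partial_y^jb\right), \tag{6}$$

with finitely many smooth matrices $U_j,V_j$ independent of $r$. It has symbol $\Lambda$ if

$$e^TU_j\to\alpha_{j+1}\quad(y\to-\infty),\qquad n^TV_j\to\beta_{j+1}\quad(x\to-\infty). \tag{7}$$

We call $\mathcal V$ *compatible* with a matrix field $\dot P$ if every smooth local solution of (1) satisfies

$$(1-P)(\mathcal Vr)_x=\dot Pr_x,\qquad P(\mathcal Vr)_y=-\dot Pr_y. \tag{8}$$

These are the time derivatives of (1) under $r_t=\mathcal Vr$, $P_t=\dot P$. Thus (1) and $r_t=\mathcal Vr$ form a Lax pair.

**Lemma 2.** *For given $P$ and $\Lambda$ there is at most one compatible pair $(\mathcal V,\dot P)$.*

*Proof.* By linearity we may take $\Lambda=0$. Put $c=e^T\mathcal Vr$ and $d=n^T\mathcal Vr$. Equations (8) give

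$$d_x-q^Tc=n^T\dot Pe\,a,\qquad c_y-p^Td=-e^T\dot Pn\,b.$$

Use (3) to express everything through the independent quantities $\partial_x^ia$ and $\partial_y^ib$. Suppose that $j$ is the largest index with $(U_j,V_j)\ne0$.

The coefficient of $\partial_x^{j+1}a$ in the first equation gives $n^TU_j=0$. That of $\partial_y^{j+1}b$ in the second gives $e^TV_j=0$. The coefficient of $\partial_y^jb$ in the first now gives $(n^TV_j)_x=0$, and symmetrically $(e^TU_j)_y=0$. By (7), $U_j=V_j=0$, a contradiction. So $\mathcal V=0$, and (8) gives $\dot P=0$. ∎

Existence is proved in Section 7. Writing $\dot P=\mathcal X_\Lambda(P)$, we obtain the hierarchy

$$P_t=\mathcal X_\Lambda(P),\qquad r_t=\mathcal Vr. \tag{9}$$

## 5. Spin systems in 2+1 dimensions

Let $E$ be the range of $P$. On sections of $E$ or $E^\perp$, let $D$ denote differentiation followed by projection on the same bundle. Then (1) gives $D_xr_y=P_yr_x$ and $D_yr_x=-P_xr_y$. On $E^\perp$ the curvature is $[D_x,D_y]=[P_x,P_y]$.

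*i) A third order motion in any codimension.* Take $k=1$, $\alpha=\partial_x^3$, $\beta=0$, and put

$$\mathcal Vr=(a_{xx}+wa)S-a_xS_x+aD_xS_x,\qquad \dot S=D_x^2S_x+wS_x.$$

Using $a_y=-S_x\cdot r_y$ and $D_xr_y=aS_y$, we find $(1-P)(\mathcal Vr)_x=a\dot S$ and

$$S\cdot(\mathcal Vr)_y=-\dot S\cdot r_y+a\left[w_y-(S_x\cdot S_y)_x-2S_y\cdot S_{xx}\right].$$

Thus (8) holds when the bracket vanishes. With $w=3v-|S_x|^2$ and $v(x,-\infty)=0$, the motion is

$$\begin{aligned}
r_t&=r_{xxx}-3a_xS_x+3v\,r_x,\\
S_t&=S_{xxx}+3(S_x\cdot S_{xx})S+3vS_x,\qquad v_y=(S_x\cdot S_y)_x.
\end{aligned} \tag{10}$$

For $N=2$ the spin equation is a potential form of the modified Nizhnik–Veselov–Novikov equation; compare [8].

*ii) A second order motion in $\mathbf R^3$.* Suppose first that $E^\perp$ carries an orthogonal complex structure $I$ with $DI=0$. For a symmetric endomorphism $W$ of $E^\perp$, vanishing at $x=-\infty$, put

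$$\mathcal Vr=ID_yr_y+Wr_y+P_yIr_y.$$

The symbol is $\alpha=0$, $\beta=I\partial_y^2$. Since

$$D_xD_yr_y=(D_yP_y)r_x+(P_xP_y-2P_yP_x)r_y,$$

the first equation in (8) is equivalent to

$$\dot P|_E=ID_yP_y+WP_y,\qquad D_xW=I(2P_yP_x-P_xP_y)-P_xP_yI. \tag{11}$$

The second gives $\dot P|_{E^\perp}=P_yW-(D_yP_y)I$, which is the transpose of the first formula in (11).

For $N=3$ and $k=1$, take $I=S\wedge{}$ and put $\rho=S\cdot(S_x\wedge S_y)$. On $S^\perp$ we have $IS_y\otimes S_x-IS_x\otimes S_y=-\rho$. Hence

$$\begin{aligned}
r_t&=S\wedge r_{yy}+r_y\wedge S_y+Wr_y,\\
S_t&=S\wedge S_{yy}+WS_y,\\
D_xW&=-\rho+S_x\otimes(S\wedge S_y)+(S\wedge S_y)\otimes S_x.
\end{aligned} \tag{12}$$

The last right-hand side is symmetric, as required. Without its two tensor terms, the spin equation would be the M-VIII model of [1], up to a relabelling of the variables. By Lemma 2 these terms are forced for a motion in $\mathbf R^3$ with this symbol.

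*iii) The M-XX system.* Take $\mathbf R^4=\mathbf C^2$, $k=l=2$ and $I=i$. Let $P=\frac12(1+\mathbf s\cdot\sigma)$, where $\sigma$ denotes the Pauli matrices and $|\mathbf s|=1$. Put $\rho=\mathbf s\cdot(\mathbf s_x\wedge\mathbf s_y)$. On $E^\perp$ we have $[P_x,P_y]=-i\rho/2$, so (11) becomes

$$\mathbf s_t=\mathbf s\wedge\mathbf s_{yy}-u_y\mathbf s_y,\qquad u=\int_{-\infty}^x\!\int_{-\infty}^y\rho .$$

The interchange $x\leftrightarrow y$, $P\leftrightarrow1-P$ gives the flow $\mathbf s_t=-\mathbf s\wedge\mathbf s_{xx}-u_x\mathbf s_x$. The symbol $\alpha=i(c+1)\partial_x^2$, $\beta=ic\,\partial_y^2$, with $c$ real, therefore yields

$$\mathbf s_t+\mathbf s\wedge\{(c+1)\mathbf s_{xx}-c\,\mathbf s_{yy}\}+c\,u_y\mathbf s_y+(c+1)u_x\mathbf s_x=0,\qquad u_{xy}=\rho. \tag{13}$$

This is the M-XX system of [1] in real variables; $c=-\frac12$ gives an Ishimori model. Here (1) says that the Hermitian product of $r_x$ and $r_y$ vanishes. So (13) moves Lagrangian surfaces of $\mathbf C^2$ in orthogonal coordinates.

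## 6. The linearizing transform

### 6.1 From a function to a surface

Let $F\in\mathcal S(\mathbf R^2)$ be any real $k\times l$ matrix function, and let $z=(x,y)\in\bar Q$. We consider pairs $\psi=(\psi_1,\psi_2)$ of functions of one variable, with values in $\mathbf R^k$ and $\mathbf R^l$, and pairs $\xi$ of tempered distributions. Their natural pairing is $\langle\xi,\psi\rangle$. Define

$$K\xi=\Big(\int F(\cdot,s)\xi_2(s)\,ds,\ -\int F(s,\cdot)^T\xi_1(s)\,ds\Big),$$

$$\Omega\psi=\big(\psi_1'\mathbf 1_{(-\infty,x)},\ \psi_2'\mathbf 1_{(-\infty,y)}\big),\qquad \varepsilon\psi=(\psi_1(x),\psi_2(y)),\qquad T_z=1+K\Omega .$$

The transpose $\varepsilon^*$ sends a vector to a pair of point masses. The operator $K$ is skew, $d\Omega=\varepsilon^*d\varepsilon$, and for $\psi,\phi\in H^1$,

$$\langle\Omega\psi,\phi\rangle+\langle\Omega\phi,\psi\rangle=\varepsilon\psi\cdot\varepsilon\phi. \tag{14}$$

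The operator $K\Omega$ maps $H^1$ boundedly into $\mathcal S$. It is therefore of trace class on each $H^j$, $j\ge1$, and it depends continuously on $(z,F)\in\bar Q\times\mathcal S$ in trace norm. The kernel and determinant of $T_z$ do not depend on $j$. For finite $z$, $T_z$ is of class $C^{j-2}$ on $H^j$, $j\ge2$. Consequently

$$\mathcal R=\{F\in\mathcal S:\ T_z\text{ is invertible for all }z\in\bar Q\}$$

is open. On the edges $x=-\infty$ and $y=-\infty$ we have $(K\Omega)^2=0$, so $T_z$ is invertible there for every $F$.

Let $\mathcal Z$ be the space of pairs $\zeta$ with $\zeta'\in\mathbf R^N+\mathcal S$. Wherever $T_z$ is invertible, put $M=T_z^{-1}K$ and

$$R=1-\varepsilon M\varepsilon^*,\qquad P=RP_0R^T,\qquad r=\varepsilon\psi,\quad \psi=T_z^{-1}\zeta=\zeta-M\Omega\zeta. \tag{15}$$

**Lemma 3.** *Suppose that $T_z$ is invertible for all finite $z$. Then $R$ is orthogonal and satisfies (2), and $r$ solves (1) with incoming data $\zeta'$. If $F\in\mathcal R$, then $P\in\mathcal P$ and $a,b$ are bounded.*

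*Proof.* For $c\in\mathbf R^N$, the function $\phi=M\varepsilon^*c$ satisfies $\phi=K(\varepsilon^*c-\Omega\phi)$. Pairing with $\varepsilon^*c-\Omega\phi$ and using (14) gives $c\cdot\varepsilon\phi=\frac12|\varepsilon\phi|^2$. Hence $|Rc|=|c|$.

Differentiation gives

$$d\psi=-M\varepsilon^*(d\varepsilon)\psi,\qquad dM=-M\varepsilon^*(d\varepsilon)M. \tag{16}$$

It follows that $dr=R\,(d\varepsilon)\psi$. Writing $R=(e,n)$, we obtain $r_x=ea$ and $r_y=nb$ with

$$a=\psi_1'(x),\qquad b=\psi_2'(y).$$

The equation $T_z\psi=\zeta$ shows that the incoming data are $\zeta'$. Since $\psi$ is arbitrary at a fixed $z$, the vectors $r_x(z)$, for $\zeta\in\mathcal S$, fill the range of $P(z)$.

The identity $M=K-K\Omega T_z^{-1}K$ shows that $M$ has a Schwartz kernel with blocks $M_{ij}(s,s')$. This kernel is continuous in $z$, with values in $\mathcal S$, wherever $T_z$ is invertible in $\bar Q$. From (16),

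$$R_x=-R\varepsilon_xM\varepsilon^*-\varepsilon M\varepsilon_x^*,$$

and the last term vanishes on $\mathbf R^l$. This and the analogous formula for $R_y$ give $n_x=eq$ and $e_y=np$, with

$$q=-\partial_1M_{12}(x,y),\qquad p=-\partial_1M_{21}(y,x). \tag{17}$$

Here $\partial_1$ acts on the first argument of the kernel. We have $M_{22}=0$ at $x=-\infty$ and $M_{11}=0$ at $y=-\infty$, which gives the limits in (2).

If $F\in\mathcal R$, the Schwartz seminorms of $M$ are bounded uniformly in $z$. By (16) and induction, the same holds for all its $z$-derivatives. So $R$ has bounded derivatives, and its off-diagonal blocks $-M_{12}(x,y)$ and $-M_{21}(y,x)$ are Schwartz. Thus $P-P_0=[R,P_0]R^T\in\mathcal S$. Finally $\psi-\zeta$ is bounded in $\mathcal S$, so $a,b$ are bounded. ∎

A variation of $F$ gives $\delta M=T_z^{-1}\delta K(1-\Omega M)$. The same bounds then show that $F\mapsto P$ is continuous on $\mathcal R$ and takes $C^1$ curves to $C^1$ curves. They also show that $a,b$ depend continuously on $(F,\zeta)$ in the supremum norm.

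### 6.2 From a spin field to a function

**Theorem 1.** *The map $F\mapsto P$ defined by (15) is a homeomorphism of $\mathcal R$ onto $\mathcal P$.*

*Proof.* Fix $P\in\mathcal P$, and let $A,B$ be integrable data as in Lemma 1. Let $(a^1,b^1)$ solve (5) with base $(+\infty,-\infty)$ and data $(A,0)$. Let $(a^2,b^2)$ solve it with base $(-\infty,+\infty)$ and data $(0,B)$. Normalize the corresponding maps by $r^1=0$ on the right edge and $r^2=0$ on the top edge.

*Step 1: the kernels.* Iterating (5) gives $b^1(-\infty,y)=\int G(y,s)A(s)\,ds$, where

$$G(y,s)=-p(s,y)+\sum_{j\ge1}(-1)^{j+1}\!\int p(x_j,y)\,q(x_j,y_j)\,p(x_{j-1},y_j)\cdots q(x_1,y_1)\,p(s,y_1). \tag{18}$$

The product has $2j+1$ factors, and the integral is over $x_j<\dots<x_1<s$ and $y_1<\dots<y_j<y$.

To differentiate a term, translate all the $x_i$ with $s$ and all the $y_i$ with $y$. The derivatives then fall only on the factors. The first factor supplies decay in $y$, and the last supplies decay in $s$. A Schwartz seminorm of the $j$-th term involving $d$ derivatives is thus at most $(2j+1)^dC^{2j+1}/(j!)^2$. Hence $G\in\mathcal S$. In the same way $a^2(x,-\infty)=\int\tilde G(x,s)B(s)\,ds$ with $\tilde G\in\mathcal S$.

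*Step 2: the reduction.* By Lemma 1, the $\mathbf R^l$ component of $r^1$ vanishes on both horizontal edges, hence at both ends of the left edge. Its derivative along that edge is $GA$. Therefore $\int G(y,s)\,dy=0$, and $G(y,s)=-F_y(s,y)^T$ for a unique $F\in\mathcal S$. Similarly $\tilde G=\tilde F_x$ with $\tilde F\in\mathcal S$.

By (1), $r^1_x\cdot r^2_y=r^1_y\cdot r^2_x=0$, so the form $r^1\cdot dr^2$ is closed. It vanishes on the right and top edges. Its integrals along the bottom and left edges, both starting from $(-\infty,-\infty)$, must therefore agree.

On the bottom edge $r^1=(-\int_x^\infty A,\,0)$, and integration by parts gives $-\iint A^T\tilde FB$. The left edge gives $-\iint A^TFB$. Thus $\tilde F=F$, that is,

$$G(y,x)=-F_y(x,y)^T,\qquad \tilde G(x,y)=F_x(x,y). \tag{19}$$

*Step 3: invertibility.* Take $z=(x,y)$ with $x,y>-\infty$, and let $Q_z=(-\infty,x)\times(-\infty,y)$. For $\psi\in\mathcal S$, choose $(A,B)=\Omega\psi$. By (19), the sum $(a^1+a^2,b^1+b^2)$ has incoming data $(T_z\psi)'$ on $Q_z$. By Lemma 1, the first solution vanishes to the right of $x$ and the second vanishes above $y$. In particular $b^1=0$ on the right side of $Q_z$, and $a^2=0$ on its top side. For a side at infinity this holds by definition.

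Suppose that $T_z\psi=0$; this forces $\psi\in\mathcal S$. The sum then vanishes on $Q_z$ by Lemma 1. Hence $(a^1,b^1)=-(a^2,b^2)$ solves (5) on $Q_z$ with base $z$ and zero data, and it also vanishes. So $A=B=0$ and $\psi=-K\Omega\psi=0$. By the Fredholm alternative, $F\in\mathcal R$.

*Step 4: reconstruction.* Let $z$ be finite, let $\zeta\in\mathcal S$, and take $\psi=T_z^{-1}\zeta$ in Step 3. Let $r_\zeta$ be the solution of (1) with incoming data $\zeta'$ that vanishes at $(-\infty,-\infty)$. At that corner, $r^1=(-\psi_1(x),0)$ and $r^2=(0,-\psi_2(y))$. Therefore

$$r^1+r^2=r_\zeta-\varepsilon\psi\quad\text{on }Q_z.$$

Both $r^1$ and $r^2$ vanish at $z$, so $r_\zeta(z)=\varepsilon T_z^{-1}\zeta$. The $x$-derivatives of these maps lie in the range of $P$ and fill the range of the projector (15). The two projectors have equal rank, so they coincide.

*Step 5: injectivity.* Start instead from $F\in\mathcal R$ and its spin field. For $A\in C_c^\infty$, put

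$$\psi=\Big(-\int_\cdot^\infty A,\ 0\Big),\qquad \zeta=\psi+K(A,0).$$

When $x$ lies to the right of the support of $A$, we have $T_z\psi=\zeta$, so (15) gives $r=0$. Hence $r$ is the solution $r^1$ above. Its incoming data $\zeta'$ show that $G=-F_y^T$. So Step 2 returns the original $F$.

Finally, the bounds on (18) show that $P\mapsto F$ is continuous. ∎

These bounds also allow termwise differentiation of (18). Along a $C^1$ curve in $\mathcal P$, the function $F$ is therefore $C^1$, and $F_t$ depends only on $P$ and $P_t$ at the same time.

By Lemma 1, formula (15) gives, up to translation, every solution of (1) with bounded $a,b$ and incoming data in $\mathbf R^N+\mathcal S$. The surfaces of Section 3 correspond to $\zeta(s)=(s,s\iota)$.

## 7. The initial value problem

Consider the linear equation

$$F_t=\alpha F+(\beta F^T)^T. \tag{20}$$

The Fourier transform shows that it generates a group of automorphisms of $\mathcal S$ which preserves every Sobolev norm. It is equivalent to $K_t=[\Lambda,K]$. The equation $\zeta_t=\Lambda\zeta$ preserves $\mathcal Z$.

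**Theorem 2.** *For every symbol $\Lambda$ and every $P\in\mathcal P$ there is exactly one compatible pair $(\mathcal V,\mathcal X_\Lambda(P))$.*

*Let $P^0\in\mathcal P$ correspond to $F^0$, and let $F(t)$ solve (20) with $F(0)=F^0$. Let $(t_-,t_+)$ be the largest interval around $0$ on which $F(t)\in\mathcal R$. Then (15) gives the unique maximal $C^1$ solution in $\mathcal P$ of $P_t=\mathcal X_\Lambda(P)$, $P(0)=P^0$. If $\zeta_t=\Lambda\zeta$, the map $r$ in (15) solves (1) and $r_t=\mathcal Vr$.*

*At a finite endpoint $t_\pm$, the product $\|P_x\|_{L^2}\|P_y\|_{L^2}$ tends to infinity.*

*Proof.* From $K_t=[\Lambda,K]$ we get $T_t=[\Lambda,T]-K[\Lambda,\Omega]$. Differentiating $T\psi=\zeta$ then gives

$$r_t=\varepsilon\Lambda\psi+\varepsilon M[\Lambda,\Omega]\psi. \tag{21}$$

Put $a_j=\psi_1^{(j+1)}(x)$ and $b_j=\psi_2^{(j+1)}(y)$. The first component of $[\Lambda,\Omega]\psi$ is a sum of derivatives of $\delta_x$, with coefficients that are constant linear combinations of $a_0,\dots,a_{m-1}$. The second component has the same form in $\delta_y$ and the $b_j$. So (21) is linear in the $a_j,b_j$, with coefficients independent of $\zeta$. By (16),

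$$\partial_yb_j=b_{j+1}-\partial_1^{j+1}M_{22}(y,y)\,b_0,$$

and similarly for $a_j$. These triangular relations put (21) in the form (6).

As $x\to-\infty$, the kernels $M_{22}$ and $M_{12}(x,\cdot)$ tend to zero in $\mathcal S$. By (16), so do the $y$-derivatives of $M_{22}$. The coefficient of $\partial_y^jb$ therefore tends to $\binom0{\beta_{j+1}}$. Together with the symmetric statement, this proves (7).

Differentiating (1) in time gives (8), with $\dot P=P_t$, for all maps (15). These maps realize arbitrary values of the $a_j,b_j$ at a point. Hence (8) holds for all local solutions. By Theorem 1 and Lemma 2, the compatible pair exists and is unique for every $P\in\mathcal P$, and (15) solves (9).

Now let $\tilde P(t)$ be any $C^1$ solution in $\mathcal P$. At each time it is tangent to the solution just constructed through the same point. By the remark after Theorem 1, its transform satisfies (20). This proves uniqueness and maximality.

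For the last assertion put $\tau=\det T_z$. Then $\partial_x\log\tau=\operatorname{tr}\partial_1M_{11}(x,x)$, and (16), (17) give

$$\partial_x\partial_y\log\tau=-\operatorname{tr}(qp)=\tfrac12\operatorname{tr}(P_xP_y).$$

Since $\tau=1$ on the left and bottom edges,

$$\tau(z)=\exp\Big(\tfrac12\iint_{Q_z}\operatorname{tr}(P_xP_y)\Big). \tag{22}$$

At a finite endpoint $F(t_\pm)\notin\mathcal R$, so $\tau(z,t)\to0$ for some $z\in\bar Q$. The Cauchy–Schwarz inequality completes the proof. ∎

Flows with commuting symbols commute wherever they are defined, because the equations (20) do. All Sobolev norms of $F$ are integrals of motion. So is $\iint\operatorname{tr}(P_xP_y)$, by (22), since $T_{(\infty,\infty)}$ evolves by conjugation. By the continuity of $a,b$ noted after Lemma 3, every surface of Section 3 remains immersed for a positive time.

## 8. Global solutions

### 8.1 Small data

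We use the pointwise operator norm on matrices, so that $|P_x|=|S_x|$ when $k=1$.

**Theorem 3.** *If $\|P^0_x\|_{L^2}\|P^0_y\|_{L^2}\le\frac13$, then $t_\pm=\pm\infty$ for every symbol. For the motions (10) and (12), with $\zeta=(s,s\iota)$ and $P^0$ sufficiently near $P_0$ in $\mathcal P$, the surface is immersed for all time.*

*Proof.* Let $\kappa=\|p\|_2\|q\|_2\le\frac13$ at $t=0$. For the solution $(a^1,b^1)$ of Section 6.2, put $a^*(x)=\sup_y|a^1|$ and $b^*(y)=\sup_x|b^1|$. Equations (5) give

$$\|a^*\|_2\le\|A\|_2+\|q\|_2\|b^*\|_2,\qquad\|b^*\|_2\le\|p\|_2\|a^*\|_2.$$

Thus $\|G\|\le\|p\|_2/(1-\kappa)$ as an operator on $L^2$. Likewise $\|\tilde G\|\le\|q\|_2/(1-\kappa)$, so $\|G\|\|\tilde G\|\le\frac34$. The operators defined by (19) keep their norms under (20).

If $T_z\psi=0$, then $(A,B)=\Omega\psi$ satisfies $\|A\|_2\le\|\tilde G\|\|B\|_2$ and $\|B\|_2\le\|G\|\|A\|_2$. Hence $\psi=0$, and $F(t)\in\mathcal R$ for all $t$.

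For the second assertion, $v=\psi'-\zeta'$ satisfies

$$v_1=-\int_{-\infty}^yF_x(\cdot,s)(\iota+v_2(s))\,ds,\qquad v_2=\int_{-\infty}^xF_y(s,\cdot)^T(1+v_1(s))\,ds.$$

The part linear in $v$ has norm at most $C\|F^0\|_{H^2}$ on $H^1$.

The source terms are bounded in $H^1$ by a Schwartz seminorm of $F^0$, uniformly in $z$ and $t$. If the flow acts in the free variable, this follows from unitarity and Minkowski's inequality. If it acts in the integration variable, it follows because the primitives of the Airy and Schrödinger fundamental solutions are bounded uniformly in time.

So $v$ is uniformly small in $H^1$, and $(a,b)$ stays close to $(1,\iota)$. ∎

### 8.2 Generic data

Suppose that $T_z(t)$ is invertible for all finite $(z,t)$. Lemma 3 and the computation (21) then show that (15) is smooth on $\mathbf R^3$ and satisfies (1), (2), (7) and (8), with $\dot P=P_t$ and $r_t=\mathcal Vr$. We call this a *global smooth solution*. No decay is required of it as $x$ or $y$ tends to $+\infty$.

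**Theorem 4.** *Let $N\ge4$ and fix a symbol. For $P^0$ in a dense $G_\delta$ subset of $\mathcal P$, formula (15) gives a global smooth solution. If moreover $\alpha=0$ and $l\ge3$, the subset can be chosen so that $P(t)\in\mathcal P$ for all $t$.*

*Proof.* Put $\lambda=(x,y,t)$, and regard $T(\lambda,F^0)$ as an operator on $H^3$. Suppose that $T_*=T(\lambda_*,F^0_*)$ has a kernel of dimension $d\ge1$. Take $\psi_*\neq0$ in this kernel and put $\xi=\Omega\psi_*$. Since $\psi_*=-K\xi$ and $K$ is skew, (14) gives

$$\langle\xi,T_*\phi\rangle=\varepsilon\psi_*\cdot\varepsilon\phi\qquad(\phi\in H^3).$$

The choice $\phi=\psi_*$ shows that $\varepsilon$ vanishes on $\ker T_*$. It follows that $\xi$ annihilates the range of $T_*$. Both $\xi_1$ and $\xi_2$ are nonzero, since by $\psi_*=-K\xi$ the vanishing of one forces that of the other.

Choose a closed complement $Z$ of $\ker T_*$ and a bounded projector $\Pi$ on the range of $T_*$. Near $(\lambda_*,F^0_*)$ define

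$$\psi=\psi_*-(\Pi T|_Z)^{-1}\Pi T\psi_*,\qquad h(\lambda,F^0)=\varepsilon\psi\in\mathbf R^N. \tag{23}$$

The kernel of $\Pi T$ has dimension $d$, and contains both $\psi$ and $\ker T$. At nearby points where $\dim\ker T=d$, we therefore have $T\psi=0$, and so $h=0$.

We claim that the derivative of $h$ with respect to $F^0$ is onto. Given $c\in\mathbf R^N$, choose $\phi\in Z\cap\mathcal S$ with $\varepsilon\phi=c$. This is possible because $\ker T_*\subset\mathcal S\cap\ker\varepsilon$. Put $w=-T_*\phi$, so that $\langle\xi_1,w_1\rangle+\langle\xi_2,w_2\rangle=0$. Choose $\eta_i\in\mathcal S$ with $\langle\xi_i,\eta_i\rangle=1$, and set

$$\delta F(s,s')=w_1(s)\eta_2(s')^T-\eta_1(s)w_2(s')^T-\langle\xi_1,w_1\rangle\,\eta_1(s)\eta_2(s')^T .$$

Then $\delta K\,\xi=w$, so (23) gives $\delta\psi=\phi$ and $\delta h=c$. Since (20) is reversible, this variation at time $t_*$ comes from a variation of $F^0$. The claim follows.

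Choose an $N$-dimensional space $L\subset\mathcal S$ along which the derivative of $h$ is invertible near $(\lambda_*,F_*^0)$. Restrict to a small closed product neighbourhood of this point. The set of $F^0$ for which $h$ vanishes at some $\lambda$ in the neighbourhood is closed. Its intersection with any translate of $L$ lies in the projection of a three-dimensional $C^1$ manifold, which has measure zero because $N>3$. So this set is nowhere dense.

For each $d$, countably many such neighbourhoods cover the set where $\dim\ker T=d$. The set of $F^0$ for which $T$ is singular at some finite $\lambda$ is therefore meagre. It is also an $F_\sigma$. Baire's theorem and Theorem 1 give the first assertion.

If $\alpha=0$, then $\Omega$ commutes with $\Lambda$ on the edge $y=+\infty$. There $T$ evolves by conjugation and stays invertible. On the edge $x=+\infty$, repeat the argument with $\lambda=(y,t)$ and $\varepsilon\psi=\psi_2(y)\in\mathbf R^l$. It applies because $l>2$. ∎

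## 9. Special solutions

### 9.1 Explicit surfaces

Let $k=1$ and $F=\varphi(x,t)\chi(y,t)^T$, where $\varphi,\chi$ are Schwartz solutions of $\varphi_t=\alpha\varphi$ and $\chi_t=\beta\chi$. The equation $T\psi=\zeta$ reduces to two scalar equations with determinant $\tau=1+\frac14\varphi^2|\chi|^2$. The spin field is thus global for every amplitude.

Put $\hat\varphi=\int_{-\infty}^x\varphi$ and $\hat\chi=\int_{-\infty}^y\chi\cdot\iota$. If the symbol has no first order terms, $\zeta=(s,s\iota)$ is stationary, and (15) gives

$$S=\frac1\tau\Big(1-\tfrac14\varphi^2|\chi|^2,\ \varphi\chi\Big),\qquad
r=\Big(x-\frac{\varphi}{\tau}\big(\hat\chi+\tfrac12|\chi|^2\hat\varphi\big),\ \ y\iota+\frac{\chi}{\tau}\big(\hat\varphi-\tfrac12\varphi^2\hat\chi\big)\Big).$$

### 9.2 Stable singularities in $\mathbf R^3$

**Theorem 5.** *For the spin system (12) there is a nonempty open set of data in $\mathcal P$ for which $T_z(t)$ is singular at a finite point with $0<t<2$. For these data $t_+<2$, and $\|S_x\|_{L^2}\|S_y\|_{L^2}\to\infty$ as $t\to t_+$.*

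*Proof.* Identify $\mathbf R^l=\mathbf R^2$ with $\mathbf C$, so that $\beta=i\partial_y^2$. Let

$$\gamma=\frac{1+it-y}{(1+it)^{3/2}}\exp\Big(-\frac{y^2}{4(1+it)}\Big),\qquad \varphi_1=\kappa e^{-x^2},\qquad\varphi_2=\kappa(1-x)e^{-x^2}.$$

Then $\gamma_t=i\gamma_{yy}$. With $\chi_1=\gamma$ and $\chi_2=i\gamma_y$, the function $F^T=\varphi_1\chi_1+\varphi_2\chi_2$ solves (20).

We have $\tau=\det(1+YX)$, where $X_{ij}=\int_{-\infty}^x\varphi_i\varphi_j'$ and $Y_{ij}=\int_{-\infty}^y\chi_i\cdot\chi_j'$. The symmetric parts of $X$ and $Y$ are $\frac12\varphi_i\varphi_j$ and $\frac12\chi_i\cdot\chi_j$. The $(1,2)$ entries of their skew parts are, respectively,

$$\mu=-\frac{\kappa^2}2\int_{-\infty}^xe^{-2s^2}ds\qquad\text{and}\qquad-\tfrac12\operatorname{Im}(\bar\gamma\gamma_y).$$

Expanding $1+\operatorname{tr}YX+\det X\det Y$ gives

$$\tau=\big|1-\tfrac i2\mu\,\bar\gamma\gamma_y\big|^2+\tfrac14\big|\varphi_1\gamma+i\varphi_2\gamma_y\big|^2. \tag{24}$$

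At $t=0$ the function $\gamma$ is real. Hence $\tau\ge1$ on $\bar Q$, and $F^0\in\mathcal R$.

Let $g=\gamma_y/\gamma$ and $\lambda_*=(0,2,1)$. At $\lambda_*$ one finds

$$g=i,\qquad g_y=-\tfrac14(1+i),\qquad g_t=0,\qquad \partial_t\log|\gamma|^2=\tfrac12.$$

Choose $\kappa>0$ so that $\mu|\gamma|^2=-2$ there. Then $\tau(\lambda_*)=0$. Put

$$w_1=\operatorname{Re}g,\qquad w_2=\varphi_1-\varphi_2\operatorname{Im}g,\qquad w_3=1+\tfrac12\mu|\gamma|^2\operatorname{Im}g.$$

These functions vanish at $\lambda_*$. Their differentials there are independent, because

$$dw_1=-\tfrac14dy,\qquad dw_2\equiv\kappa\,dx \pmod{dy},\qquad dw_3\equiv-\tfrac12dt\pmod{dx,dy}.$$

By (24), $\tau\ge w_3^2+\frac14|\gamma|^2(w_2^2+\varphi_2^2w_1^2)$. So for some $c>0$ and all $\lambda$ near $\lambda_*$,

$$\tau\ge c\,|\lambda-\lambda_*|^2. \tag{25}$$

The kernel of $T_*$ is one-dimensional. Otherwise $Y=-X^{-1}$ would have negative semidefinite symmetric part, whereas $Y_{11}=\frac12|\gamma|^2>0$.

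We now use (23), whose construction does not require $N\ge4$. Let $\phi_*$ span $\ker\Pi$, so that $T\psi=\vartheta\phi_*$ for a scalar $\vartheta(\lambda,F^0)$. Pairing with $\Omega\psi$ gives

$$\vartheta\,\langle\Omega\psi,\phi_*\rangle=\tfrac12|h|^2.$$

The bracket is nonzero near the base point, because $\xi\ne0$ annihilates the range of $T_*$. Thus $h=0$ implies that $T$ is singular.

For our finite rank example, Cramer's rule gives $\|T^{-1}\|\le C/\tau$. Since $\psi=\vartheta T^{-1}\phi_*$ stays away from zero, we get $\tau\le C'|\vartheta|\le C''|h|^2$. By (25), the $3\times3$ matrix $\partial_\lambda h$ is invertible at $\lambda_*$.

By the implicit function theorem, $h(\cdot,F^0)$ has a zero near $\lambda_*$ for every $F^0$ near the example. Theorems 1 and 2 complete the proof. ∎

## 10. Conclusions

The translational part of the CS equations supplies a Lax pair whose solutions are the moving surfaces themselves. The resulting hierarchy acts on all asymptotically planar surfaces in $\mathbf R^N$, contains the M-XX system of [1], and is solved by (15) and (20). A singularity of the spin field imposes $N$ conditions on the three variables $(x,y,t)$. This explains why singularities can be stable in $\mathbf R^3$ and are exceptional in higher dimensions.

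Some questions are not settled here. For large data the smooth map $r$ may cease to be an immersion while the spin field stays regular. We have not treated closed surfaces or the M-XX system in complex conjugate variables. The question of a Hamiltonian structure, raised in [1], also remains open for this hierarchy.
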